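# The homology of equivariant configuration spaces at odd primes

Claude

*Autonomous unpublished manuscript*

**Abstract** Let $G$ have odd prime order $p$. We compute the $RO(G)$-graded mod $p$ Bredon homology of the $V$-fold loop spaces of odd-dimensional representation spheres, for every representation $V$, and of the configuration spaces which model them. When $V$ has a trivial summand we deduce the homology of $\Omega^V\Sigma^VX$ for finite $G$-connected $X$ with free homology. We also compute the homology of the Eilenberg–MacLane spaces $K(\underline{\mathbb Z},V+1)$. These are equivariant forms of the odd-primary calculations of Cohen and Cartan.

**AMS Classification** 55P91, 55N91, 55P35; 55R80, 55S12, 55P20

**Keywords** Bredon homology, configuration spaces, equivariant loop spaces, Dyer–Lashof operations, Smith theory

The configuration space model for $\Omega^n\Sigma^nX$ has two classical uses. It leads to the recognition principle for iterated loop spaces, and it is the means by which Cohen [7] computed their homology. Rourke and Sanderson [19] established the model for $\Omega^V\Sigma^VX$, where $V$ is a representation of a finite group, and the recognition principle has since been deduced [12,16]. This paper is about the homology.

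For the group of order 2, special cases have been computed in [1,6,14], and Eilenberg–MacLane spaces are treated in [18]. Ordered configuration spaces are treated in [9]. At odd primes the one substantial case known to us is $\Omega^\lambda S^{\lambda+1}$, where $\lambda$ is a plane rotation. By Hahn and Wilson [13] its homology is the dual Steenrod algebra, which was computed by Sankar and Wilson [20] and by Hu, Kriz, Somberg and Zou [15]. It is not free, so no equivariant form of Cohen's theorem can consist merely of a basis. We show that the two-cell module found in [20] is the only new summand needed for any $V$, and we determine all the summands.

Throughout, $p$ is an odd prime, $G$ is the group of order $p$, and $H_*$ is ordinary mod $p$ homology.

## 1 Notation and results

Let $\mathbf H=H\underline{\mathbb F}_p$ be the spectrum representing Bredon homology with constant coefficients. Let $\lambda$ be $\mathbb C$ with a generator of $G$ acting by $e^{2\pi i/p}$. For integers $m\equiv f \pmod 2$ write $S^{m,f}$ for the sphere of the virtual representation $f+\frac{m-f}2\lambda$. It has dimension $m$ and its fixed sphere has dimension $f$. The map $z\mapsto z^p$ from $S^\lambda$ to $S^2$ gives a stable map $\theta\colon S^{\lambda-2}\to S^0$. Its cofibre $C\theta$ has cells $S^{0,0}$ and $S^{1,-1}$.

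Let $V$ be a representation and $W$ a virtual representation. Let $F_k(V)$ be the space of $k$-tuples of distinct points of $V$, and put
$$D_{V,k}Z=F_k(V)_+\wedge_{\Sigma_k}Z^{\wedge k},\qquad Y(V,W)=\bigvee_{k\ge0}D_{V,k}S^W .$$
The $k$th summand, said to have *weight* $k$, is a Thom spectrum over the unordered configuration space. We write $\Omega^V\Sigma^VX$ for the $G$-space of all based maps $S^V\to S^V\wedge X$.

**Cohen's generators** Suppose that $\dim V+\dim W$ is odd. For a class $z$ of degree $m$ and $i\equiv m\pmod 2$, let $Q_iz=Q^{(m+i)/2}z$ be the Dyer–Lashof operation, of degree $pm+(p-1)i$.

The *generators* form a tree. The *root* has degree $\dim W$, weight 1 and *range* $\dim V$. A generator $z$ of range $d$ has the following children, for $i=d-1,d-3,\dots\ge0$:

- $Q_iz$, of range $i+1$;
- $\beta Q_iz$, of range $i$, provided $i>0$.

A child has $p$ times the weight of its parent. A *monomial* is a product of generators in which each exponent is less than $p$, and at most 1 for generators of odd degree. Cohen's theorem [7; part III] states that the monomials form a basis of $H_*Y(V,W)$, and that this embeds in the homology of the free $E_\infty$ algebra on the root. (Negative degrees are covered by the Thom isomorphism.)

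**Heights** We give each generator a *height* $f$, congruent mod 2 to its degree $m$, and an *allowance* $(a,n)$ whose sum is its range. The number $n$ is even whenever $a>0$. The root has
$$f=\dim W^G,\qquad a=\dim V^G,\qquad n=\dim V-\dim V^G .$$

The children of a generator $z$, of degree $m$ and height $f$, are made in steps. We keep a running allowance $(a,n)$, which starts as the allowance of $z$. A step makes $Q_{a+n-1}z$, with allowance $(a,n)$. If $a+n\ge2$ it also makes $\beta Q_{a+n-1}z$, with allowance $(a-1,n)$, or $(0,n-1)$ when $a=0$. The heights and the next running allowance are given by the table, in which
$$f^*=pf+(p-1)(a-1).$$
The process also stops on reaching $(0,0)$.

| Step | Condition | Height of $Q$ | Height of $\beta Q$ | Next |
|---|---|---|---|---|
| I | $a\ge2$, and $n=0$ or $f^*\ge m+n$ | $f^*$ | $f^*-1$ | $(a-2,n)$ |
| II | $a=1$, $n>0$ and $f^*\ge m+n$ | $f^*$ | $m+n-1$ | $(0,n-1)$ |
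| III | $n>0$ is even, and $a=0$ or $f^*<m+n$ | $m+n-2$ | $m+n-1$ | $(a,n-2)$ |
| IV | $a=0$ and $n\ge3$ is odd | $m+n-1$ | $m+n-2$ | $(0,n-2)$ |
| V | $(a,n)=(1,0)$ | $pf$ | | stop |
| VI | $(a,n)=(0,1)$ | $m$ | | stop |

The table has a simple meaning. A fixed configuration of $p$ points consists either of $p$ fixed points or of one free orbit. The first kind gives classes of dimensions $f^*,f^*-1,\dots$ and the second gives classes of dimensions $m+n-1,m+n-2,\dots,m$. Each child takes the highest unused dimension of the right parity.

There is one correction. Two generators $\tau$ and $\xi=\beta\tau$ made at the same step are *linked* if the height of $\xi$ is one more than that of $\tau$. Suppose they are linked. To each step of $\tau$ of type I, with running allowance $(a,n)$, there corresponds exactly one step of $\xi$ of type I, II or V with running allowance of the form $(a-1,n')$. The table gives height $f^*-1$ to the $\beta Q$-child of the first step and $f^*+1$ to the $Q$-child of the second. The *exchange rule* is that these two heights are interchanged. This is done before deciding which of the children are linked.

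Write $|z|=(m,f)$. For a generator $z$ put
$$T(z)=S^0\vee S^{|z|}\quad(m\text{ odd}),\qquad T(z)=\bigvee_{j=0}^{p-1}S^{j|z|}\quad(m\text{ even}).$$
For a linked pair, with $y$ the member of even degree, put
$$T(\tau,\xi)=S^0\ \vee\ \bigvee_{j=0}^{p-2}\Sigma^{|\xi|+j|y|}C\theta\ \vee\ S^{|\tau|+|\xi|+(p-2)|y|}.$$
The cells of these spectra correspond to the monomials in $z$, or in $\tau$ and $\xi$, and are given the same weights.

**Theorem 1** *Suppose that $\dim V+\dim W$ is odd. There is a weight-preserving equivalence of $\mathbf H$-modules*
$$\mathbf H\wedge Y(V,W)\ \simeq\ \mathbf H\wedge\bigwedge_{z\text{ unlinked}}T(z)\ \wedge\bigwedge_{(\tau,\xi)\text{ linked}}T(\tau,\xi).$$

Now $\mathbf H\wedge C\theta\wedge C\theta\simeq\mathbf H\wedge(C\theta\vee\Sigma^{1,-1}C\theta)$, by [20] or by the lemma of section 2. Thus the right side is an explicit wedge of suspensions of $\mathbf H$ and $\mathbf H\wedge C\theta$. Its $RO(G)$-graded homotopy can be read off from the homology of a point, for which see [10].

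**Corollary** *If in addition $W$ is a representation with $W^G\ne0$, then this module is $\mathbf H\wedge(\Omega^VS^{V+W})_+$.*

**Proof** For $G$-connected $X$, the space of configurations in $V$ labelled in $X$ is weakly $G$-equivalent to $\Omega^V\Sigma^VX$ [19; theorem 1]. It splits stably into the spectra $D_{V,k}X$ [17; VII.5]. ∎

Spheres of even dimension, and more general spaces, reduce to theorem 1 as follows.

**Theorem 2** *Suppose that $V^G\neq0$. Let $X$ be a finite based $G$-connected $G$-complex with $\mathbf H\wedge X\simeq\mathbf H\wedge\bigvee_iS^{W_i}$, where the $W_i$ are representations with $W_i^G\ne0$. For each basic product $\omega$ in the letters $i$ put $U_\omega=1+\sum(W_i+V-1)$, the sum being over the letters of $\omega$ with multiplicity. Then*
$$\mathbf H\wedge(\Omega^V\Sigma^VX)_+\simeq\mathbf H\wedge\bigwedge_\omega Y_\omega,$$
*where*
$$Y_\omega=\begin{cases}Y(V,U_\omega-V)&\dim U_\omega\text{ odd},\\ Y(V-1,U_\omega-V)\wedge Y(V,2U_\omega-V-1)&\dim U_\omega\text{ even}.\end{cases}$$
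*Theorem 1 applies to each factor.*

**Theorem 3** *For every representation $V$, the module $\mathbf H\wedge K(\underline{\mathbb Z},V+1)_+$ is obtained from the right side of theorem 1 by taking $W=-V-1$ and replacing each factor $T$ by its Spanier–Whitehead dual.*

**Remarks 1** Take $V=\lambda$ and $W=1$. The generators are the root, linked pairs with
$$|\tau_i|=(2p^i-1,\,2p^{i-1}-1),\qquad|\xi_i|=(2p^i-2,\,2p^{i-1})\qquad(i\ge1),$$
and the iterated $p$th powers of the $\xi_i$, made by step VI. Theorem 1 then agrees with the formula of [20], which is the model for $T(\tau,\xi)$.

**2** Take $W=0$ and let $V$ grow through representations of odd dimension. Theorem 1 then gives the Bredon homology of the equivariant classifying spaces $B_G\Sigma_k$ of all the symmetric groups.

**3** The only spheres not covered by these splittings are those with $V\neq 0$, $V^G=0$ and $\dim W$ even, and for them no splitting of this kind exists. The summand of weight 2 has non-zero homology, but it lies over the projective space of $V$, on which $G$ acts freely.

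**4** The results are additive. We do not determine the products, and we do not treat groups of order divisible by $p^2$.

## 2 The splitting lemma

Write $\Phi Z$ for the geometric fixed points of a $G$-spectrum $Z$. Both $\mathbf H$ and $\mathbf h=F(EG_+,\mathbf H)$ are commutative ring $G$-spectra [21]. The *Borel homology* $B_*(Z)=\pi_*^G(\mathbf h\wedge Z)$ is a module over
$$B_*=H^{-*}(G)=\mathbb F_p[t]\otimes\Lambda(e),\qquad |t|=-2,\quad |e|=-1 .$$
It has a Bockstein $\beta$, which is a derivation with $\beta e=t$. An element of $B_*(Z)$ is a *lift* of its restriction to $H_*(Z)$.

Put $\hat B_*=B_*[t^{-1}]$. We use the following standard facts [11], [4; chapter VII].

- $B_*(Z)[t^{-1}]=\pi_*\Phi(\mathbf h\wedge Z)=\hat B_*\otimes H_*(\Phi Z)$, and this contains $\pi_*\Phi(\mathbf H\wedge Z)=\hat B_{\ge0}\otimes H_*(\Phi Z)$.
- If $Z$ is finite, any lifts of a basis of $H_*(Z)$ form a basis of $B_*(Z)$ over $B_*$.
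- If $Z$ is finite and $\dim H_*(\Phi Z)=\dim H_*(Z)$, then every class lifts.

For $z\in\hat B_*\otimes H_*(\Phi Z)$ let $\nu(z)$ be the largest degree of $H_*(\Phi Z)$ which occurs in $z$. Clearly $\nu(\beta z)\le\nu(z)$.

Let $z$ have degree $m$ and let $f\equiv m\pmod2$. We say that $z$ has *height at most $f$* if $\nu(z)\le f+1$. By parity this means that
$$z=t^j(y+eb)+(\text{terms with }\nu<f),\qquad y\in H_f(\Phi Z),\quad b\in H_{f+1}(\Phi Z).\tag{1}$$
Since $e^2=0$, bounds on heights add under products. Moreover
$$\beta z=t^{j+1}b+(\text{terms with }\nu\le f).\tag{2}$$
In particular $\nu(z)\le f$ if and only if $\nu(\beta z)\le f$.

We also need the following observation.

$(*)$ *If $z\in B_m(Z)$ and $\nu(z)\le f\equiv m \pmod 2$, then there is a map $S^{m,f}\to\mathbf H\wedge Z$ with the same underlying class as $z$.*

Indeed the orientation class of $\lambda$ is invertible in $\mathbf h$, so $z$ gives a map $S^{m,f}\to\mathbf h\wedge Z$. On geometric fixed points this is a unit multiple of $t^{(m-f)/2}z$, which has degree $f$ and therefore lies in $\hat B_{\ge0}\otimes H_*(\Phi Z)$. Now use the fact that $\mathbf H\wedge Z$ is the homotopy pullback of $\mathbf h\wedge Z$ and $\tilde EG\wedge\mathbf H\wedge Z$ over $\tilde EG\wedge\mathbf h\wedge Z$.

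**Splitting lemma** *Let $Z$ be a finite $G$-spectrum. Let $z_\mu\in B_*(Z)$ be lifts of a basis of $H_*(Z)$, with $z_\mu$ of height at most $f_\mu$. Suppose that $\sum s^{f_\mu}$ is the Poincaré polynomial of $\Phi Z$. Filter $H_*(Z)$ by giving the $\mu$th basis element filtration $f_\mu$.*

(a) *A class with a lift of height at most $f$ has filtration at most $f$. Hence $\beta$ induces a differential $\delta$ of bidegree $(-1,1)$ on the associated graded group.*

(b) *$\mathbf H\wedge Z$ is a wedge with one summand $\Sigma^{m,f}\mathbf H$ for each element of bidegree $(m,f)$ in a basis of the homology of $\delta$, and one summand $\Sigma^{m,f}\mathbf H\wedge C\theta$ for each such element in a basis of the image of $\delta$.*

**Proof** The $z_\mu$ form a basis of $B_*(Z)$. Invert $t$ and work modulo $e$. The $z_\mu$ with $f_\mu\le f$ are then independent elements of $\mathbb F_p[t^{\pm1}]\otimes H_{\le f}(\Phi Z)$. There are the right number of them, so they form a basis of it. Thus, modulo $e$, an element of height at most $f$ involves only these $z_\mu$. Setting $t=0$ proves (a).

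For (b), choose a basis of the associated graded group consisting of elements $\tau$, their images $\delta\tau$, and further cycles $y$. Represent each $\tau$ and each $y$ by a combination of the $z_\mu$ of the same bidegree.

Let $y$ have bidegree $(m,f)$, and expand $\beta y$ in the $z_\mu$ modulo $e$. Only terms with $f_\mu\le f+1$ occur. A term $c\,t^lz_\mu$ with $f_\mu=f+1$ has $l\ge1$, because $\delta y=0$. For each such term subtract $c\,e\,t^{l-1}z_\mu$ from $y$. This does not change the underlying class or the bound on the height. It removes these terms from $\beta y$, so by (2) the new $y$ has $\nu(y)\le f$. By $(*)$ we obtain a map $S^{m,f}\to\mathbf H\wedge Z$.

Let $\tau$ have bidegree $(m,f)$. The dual $DC\theta$ has cells $S^{-1,1}$ and $S^{0,0}$. Its attaching map has underlying degree $p$ and so vanishes in $B_0=\mathbb F_p$. Hence the top underlying class has a lift $\tau_0\in B_0(DC\theta)$, necessarily of height at most 0. Therefore
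$$\beta(\tau_0\otimes\tau)=\beta\tau_0\otimes\tau+\tau_0\otimes\beta\tau$$
has $\nu\le f+1$. Apply $(*)$ to this element and take the adjoint. We obtain a map $\Sigma^{m-1,f+1}C\theta\to\mathbf H\wedge Z$ whose image in underlying homology is spanned by $\tau$ and $\beta\tau$.

Together these maps give a module map $g\colon\mathbf H\wedge Z'\to\mathbf H\wedge Z$, where $Z'$ is the asserted wedge. It is an underlying equivalence. We finish with the dimension count used in [20], cf [1]. The map $g$ is an isomorphism on Borel homology, hence on $\hat B_*\otimes H_*\Phi(-)$. It is therefore injective on $\hat B_{\ge0}\otimes H_*\Phi(-)$. But $\Phi Z'$ and $\Phi Z$ have the same Poincaré polynomial, so $\Phi g$ is an equivalence. ∎

The hypotheses of the lemma hold for spheres, with $\delta=0$. They hold for $C\theta$, with $\delta$ taking the top cell to the bottom cell. They are inherited by wedges and smash products, and the complexes then add and tensor.

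## 3 Proof of theorem 1

Write $Y=Y(V,W)$. The plan is as follows. We first check that the heights of the monomials give the Poincaré series of $\Phi Y$. We then use lens spaces of configurations to lift each generator to a Borel class of at most the prescribed height. The splitting lemma, applied in each weight, completes the proof.

**The count**

Poincaré series are written with $s$ recording degree and $w$ recording weight, and $\phi$ is the substitution $w\mapsto w^p$. For $i\ge1$ and $i+q$ odd, let $F(i,q)$ be the series of the non-equivariant spectrum $Y(\mathbb R^i,q)$. Let $F(0,q)$ be $1+ws^q$ for $q$ odd and $\sum_{j<p}(ws^q)^j$ for $q$ even. Cohen's basis gives
$$F(1,q)=F(0,q)\,\phi F(1,pq),\tag{3}$$
$$F(i,q)=F(i-2,q)\,\phi\big[F(i,q^*)F(i-1,q^*-1)\big]\qquad(i\ge2),\tag{4}$$
where $q^*=pq+(p-1)(i-1)$. For $m+d$ odd and $d=a+n$ define
$$R(m,d,r)=\prod_{j=0}^{r-1}F(d-j,m+j),\qquad P(m,f;a,n)=F(a,f)\,\phi R(m,d,n).$$
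For a generator $z$ let $P(z)$ be $P$ evaluated on its degree, height and allowance.

Put $A=\dim V^G$, $N=\dim V-A$ and $M=(V-V^G)/G$. A fixed configuration in $V$ consists of a configuration in $V^G$ together with one in $M$. So $\Phi Y$ is the smash product of $Y(V^G,W^G)$ with the corresponding spectrum for $M$. In the latter a point has weight $p$ and the labels lie in a flat bundle with fibre $W$. This bundle is oriented, so for homology it may be replaced by a trivial bundle.

We now use the theorem of Bödigheimer, Cohen and Taylor [3]. Let $M$ be the interior of a compact oriented $d$-manifold and let $d+m$ be odd. Then configurations in $M$ labelled in $S^m$ have the same homology, graded by degree and weight, as the product of one copy of $\Omega^{d-j}S^{d+m}$ for each element of a basis of $H_j(M)$, over all $j$.

Our $M$ is empty if $N=0$, and is otherwise the product of $\mathbb R^{A+1}$ with a lens space of dimension $N-1$. It follows that $\Phi Y$ has series $P(\text{root})$.

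**Counting lemma** *$P(\mathrm{root})$ is the series of the monomials, counted by height and weight.*

**Proof** Consider a step with $d=a+n\ge2$ for a generator of degree $m$ and height $f$. Let $z_1,z_2$ be the two children, with the heights in the table. We claim that
$$P(m,f;a,n)=P(m,f;\text{next allowance})\;\phi\big[P(z_1)P(z_2)\big].\tag{5}$$
Put $m^*=pm+(p-1)(d-1)$, the degree of $z_1$. Applying (4) to each factor of $R$ gives
$$R(m,d,r)=R(m,d-2,r)\,\phi\big[R(m^*,d,r)R(m^*-1,d-1,r)\big]\qquad(r\le d-1).\tag{6}$$

If $a\ge1$ we apply (6) with $r=n$, and (5) follows from one further identity in each case.

- For step I, apply (4) to $F(a,f)$.
- For step II, apply (3) to $F(1,f)$ and write $R(m,d-2,n)=R(m,d-2,n-1)F(0,m+n-1)$.
- For step III, write $R(m,d-2,n)=R(m,d-2,n-2)F(a,m+n-2)F(a-1,m+n-1)$.

If $a=0$, so that $n=d$, write $R(m,d,d)=R(m,d,d-1)F(1,m+d-1)$. Apply (6) to the first factor and (3) to the second. Since $p(m+d-1)=m^*+d-1$, we get
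$$R(m,d,d)=R(m,d-2,d-2)\,F(0,m+d-2)\,F(0,m+d-1)\,\phi\big[R(m^*,d,d)R(m^*-1,d-1,d-1)\big].$$
This gives (5) for steps III and IV.

For steps V and VI, (3) gives $P(m,f;a,n)=F(0,f)\,\phi P(z_1)$. Also $P(m,f;0,0)=F(0,f)$. Thus, with the heights in the table,
$$P(z)=F(0,f)\prod_{\text{children }z'}\phi P(z').$$

The exchange rule interchanges the heights of two generators whose allowances have the same first entry $a-1$. Their heights enter $P$ only through the factors $F(a-1,\cdot)$, so the product of their series is unchanged. The lemma follows by iteration, one generation at a time. ∎

Putting $s=1$, we see that $H_*(\Phi Y)$ and $H_*(Y)$ have the same dimension in each weight. So every class of $H_*(Y)$ lifts.

**Operations**

Let $Y_\infty$ be the colimit of the $Y(V',W)$, where $V'\supset V$ runs through the subrepresentations of a complete universe with $\dim V'\equiv\dim V \pmod 2$. It is a genuine $E_\infty$ ring $G$-spectrum.

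Each map $H_*Y\to H_*Y(V',W)$ is injective and all classes lift. Hence $B_*Y\to B_*Y(V',W)$ is injective with free cokernel. It follows that $H_*(\Phi Y)$ embeds in $H_*(\Phi Y_\infty)$, that $B_*(Y_\infty)$ has no $t$-torsion, and that
$$B_*(Y)=B_*(Y_\infty)\cap\big(\hat B_*\otimes H_*(\Phi Y)\big).\tag{7}$$

Now $H_*(\Phi Y)$ is a subring of $H_*(\Phi Y_\infty)$. If $A\ge1$ this holds because $\Phi Y$ is an $E_A$ algebra. If $A=0$ then configurations in $M$ are multiplied using the radial coordinate, and the class coming from the origin has odd degree, so its square is zero. Hence $B_*(Y)$ is a subring of $B_*(Y_\infty)$.

The $E_\infty$ ring $\Phi(\mathbf h\wedge Y_\infty)$ gives Dyer–Lashof operations on $\hat B_*\otimes H_*(\Phi Y_\infty)$ [5; chapter III]. They are additive and vanish for $i<0$, and they satisfy
$$Q_0z=z^p,\qquad Q_i(zz')=\sum_jQ_jz\,Q_{i-j}z' .$$
Moreover $Q_1e=\pm e$, this being the Steenrod operation $P^0$. Consequently, for $z$ as in (1),
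$$Q_iz=t^{pj}\big(Q_iy\pm e\,Q_{i-1}b\big)+\big(\text{terms with }\nu<pf+(p-1)i\big).\tag{8}$$
The second term is absent when $i=0$. The Cartan formula also shows that $Q_i$ preserves $\hat B_*\otimes H_*(\Phi Y)$ for $i<A$, since $\Phi Y$ is an $E_A$ algebra.

**Lifting lemma** *Let $z\in B_m(Y)$. Let $0\le a\le A$ and $0\le n\le N$, with $a+n\ge1$, with $m+a+n$ odd, and with $n$ even if $a>0$. Then there is an element $q_{a,n}(z)\in B_*(Y)$ which lifts a non-zero scalar multiple of $Q_{a+n-1}$ of the class underlying $z$, and which has the form*
$$q_{a,n}(z)=\sum_{0\le i\le a-1}c_i\,Q_iz+r .$$
*Here $c_i\in\mathbb F_p[t^{\pm1}]$, and $c_{a-1}\ne0$ if $a>0$. The remainder satisfies $\nu(r)\le m+n-1$, and $r=0$ if $n=0$.*

**Proof** The map $z\colon S^m\to\mathbf h\wedge Y_\infty$ induces a homomorphism $z_*\colon B_*(D_{\infty,p}S^m)\to B_*(Y_\infty)$. The two kinds of fixed configuration give a natural splitting
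$$\Phi D_{\infty,p}Z\simeq D_p(\Phi Z)\vee Z_{hG},$$
where $D_p$ is the ordinary extended power. On the first summand $z_*$ is given by the Dyer–Lashof operations on $z$.

On the second summand, a class in $H_{m+i}(BG_+\wedge S^m)$ is taken to an element with $\nu\le m+i$. To see this, note that the restriction of $z$ to $EG_+\wedge S^m$ factors through $\mathbf H\wedge Y_\infty$, and that $EG_+\wedge S^m\to S^m$ induces an equivalence of second summands. So the image lies in $\pi_{m+i}\Phi(\mathbf H\wedge Y_\infty)$, which gives the bound.

If $i\le N-1$ the image also lies in $\hat B_*\otimes H_*(\Phi Y)$. For then $H_i(M)\to H_i(BG)$ is onto, so the class comes from $\Phi D_{V,p}S^m$.

It remains to choose a class to which to apply $z_*$. Put $d=a+n$. Let $\Gamma=\bigoplus_{j=0}^{p-1}r_j\lambda^j$ be a complex representation with $2\sum r_j=(p-1)(d-1)+2$. Choose the multiplicities, and an index $j_0$, as follows.

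- If $a\ge1$, take $2r_0=(p-1)(a-1)+2$, take $2r_j=n$ for $j\ne0$, and put $j_0=0$.
- If $a=0$ and $n$ is even, take $r_0=0$, take any $r_j$ with $2r_j\le n$ and the required sum, and put $j_0=0$. This is possible because $p\ge3$.
- If $a=0$ and $n$ is odd, take $r_0=0$, $2r_1=n+1$ and $2r_j=n-1$ for $j>1$, and put $j_0=1$.

Let $L=S(\Gamma)/\mu_p$, where $\mu_p$ is the group of $p$th roots of unity acting by scalars. Each point of $L$ is a configuration of $p$ points in $\Gamma$. So there is a map
$$L^E:=S(\Gamma)_+\wedge_{\mu_p}(S^m)^{\wedge p}\longrightarrow D_{\infty,p}S^m .$$
The fixed set of $L$ is the union of the lens spaces $L_j=S(r_j\lambda^j)/\mu_p$. Of these, $L_0$ consists of configurations of fixed points and the others consist of free orbits.

Let $\omega\in H^1_G(L)$ classify the covering $S(\Gamma)\to L$. On $L_j$ it restricts to $\omega_j+j\kappa e$, where $\omega_j$ generates $H^1(L_j)$ and $\kappa$ is a fixed scalar. Let $c\in B_*(L^E)$ correspond to $\omega-j_0\kappa e$ under Poincaré duality and the Thom isomorphism. Define $q_{a,n}(z)=z_*c$. The class underlying $c$ generates the homology of $L$ in degree $(p-1)(d-1)$, so $z_*c$ lifts a non-zero multiple of $Q_{d-1}$ of the class underlying $z$.

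By the localisation formula, the component of $c$ on $L_j$ is
$$u_j\big(\omega_j+(j-j_0)\kappa e\big)\cap[L_j].$$
Here $u_j$ is a ratio of Euler classes of line bundles on whose fibres $G$ acts non-trivially. Thus $u_j$ is a polynomial in $\beta\omega_j$ over $\mathbb F_p[t^{\pm1}]$ with non-zero constant term.

If $a\ge1$, the component on $L_0$ is therefore a combination over $\mathbb F_p[t^{\pm1}]$ of classes of even degree at most $(p-1)(a-1)$, and the top coefficient is non-zero. Such classes give either operations $Q_i$ or zero, so this component contributes $\sum c_iQ_iz$.

For $j\ne0$ the component involves only classes of degree at most $n-1$. This is clear from the dimension of $L_j$, except when $n$ is odd and $j=1$. In that case $L_1$ has dimension $n$, but $j=j_0$, so the fundamental class does not occur. These components contribute $r$.

All the terms lie in $\hat B_*\otimes H_*(\Phi Y)$, so $q_{a,n}(z)\in B_*(Y)$ by (7). ∎

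**Lifting the generators**

We now assign to each generator an element of $B_*(Y)$, denoted by the same letter, of at most the prescribed height. Whenever $\tau$ and $\xi$ are made at the same step, we shall have $\xi=\beta\tau$.

The root is the Thom class of $S^W$. At a step of $z$ with running allowance $(a,n)$, the children are $q=q_{a,n}(z)$ and $\beta q$, subject to one modification described below. We verify the heights by induction on weight. Let $z$ have degree $m$ and height $f$.

By (8), the sum $\sum c_iQ_iz$ has $\nu\le f^*+1$. It has $\nu\le f^*$ if $a=1$ or if $\nu(z)\le f$, and it vanishes if $a=0$. This deals with all the steps except the first.

- In steps III, IV and VI we have $\nu(q)\le m+n-1$, and the same bound holds for $\beta q$. In step III this uses $f^*\le m+n-2$ when $a>0$, which follows by parity.
- In steps II and V we have $q=c_0z^p+r$. So $\nu(q)\le f^*$, and $\beta q=\beta r$ has $\nu\le m+n-1$.

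In step I, if $\nu(z)\le f$ then $q$ and $\beta q$ have $\nu\le f^*$, which gives the heights in the table. By (2), the condition $\nu(z)\le f$ holds for the root and for every $\beta Q$-child, since these have $\beta z=0$. It also holds for every unlinked $Q$-child made at one of steps I to IV, since its Bockstein has height at most $f-1$. The children made at steps V and VI have no steps of type I.

There remains a step of type I for the member $\tau$ of a linked pair $(\tau,\xi)$. Write $\tau$ as in (1), with degree $m$ and height $f$. By (2), $\xi$ has leading term $t^{j+1}b$. Let the running allowance be $(a,n)$, and let that of the corresponding step of $\xi$ be $(a-1,n')$.

The allowances of $\tau$ and $\xi$ have the same second entry, say $n_0$. From the table:

- $n$ is the largest even number $\le n_0$ which is zero or satisfies $m+n\le f^*$;
- $n'$ is the largest even number $\le n_0$ which is zero or satisfies $m-1+n'\le f^*+1$.

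Hence $n'$ is $n$ or $n+2$. Moreover the remainders $r$ in $q=q_{a,n}(\tau)$ and $q'=q_{a-1,n'}(\xi)$ both have $\nu\le f^*$.

By (8), $q$ has height at most $f^*$. By (8) and (2), each of $\beta q$ and $q'$ is, modulo terms with $\nu\le f^*$, a unit of $\mathbb F_p[t^{\pm1}]$ times the same class
$$Q_{a-2}b\in H_{f^*+1}(\Phi Y).$$
The degree of $\beta q$ exceeds that of $q'$ by $2l$, where $l=p-1$ if $n'=n$ and $l=0$ if $n'=n+2$. So for a suitable scalar $c$ the element
$$q'-c\,t^l\beta q\ \in B_*(Y)\tag{9}$$
has $\nu\le f^*$, and hence height at most $f^*-1$.

We use (9) in place of $q'$, and this is the modification referred to above. It does not change the Bockstein of $q'$. Since $\beta q$ has height at most $f^*+1$, the heights are now those given by the exchange rule. This completes the induction.

**The monomials are still a basis**

When $l=0$, the modification (9) changes the underlying class, so this point must be checked.

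A composite of operations $Q_i$ and $\beta Q_i$, applied to the root, determines the sequence of degrees of its partial composites, starting with the innermost. Order the composites of a given length and degree lexicographically by these sequences.

Each Adem relation [7; part I] replaces an inadmissible adjacent pair of operations by pairs in which the inner operation has larger degree. So in $H_*(Y_\infty)$ every inadmissible composite is a combination of later admissible ones.

It follows by induction that the class underlying each of our generators is a non-zero multiple of the corresponding generator of Cohen, plus later admissible composites. This property is preserved by applying $Q_i$ or $\beta Q_i$. It is preserved by (9) because $\tau$ comes later than $\xi$.

Our generators are therefore linearly independent elements of the span of the admissible composites. This span is an abelian restricted Lie algebra, whose restricted enveloping algebra is $H_*(Y_\infty)$. By the Poincaré–Birkhoff–Witt theorem, the monomials in our generators are linearly independent. They lie in $H_*(Y)$ and there are the right number of them, so they form a basis.

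**The differential**

Bounds on heights add under products. So by the counting lemma, the monomials of each weight satisfy the hypotheses of the splitting lemma. It remains to compute $\delta$.

On underlying homology $\beta$ is a derivation. It takes $\tau$ to $\xi$ for each pair made at the same step, and it kills the other generators. By part (a) of the splitting lemma, the unlinked pairs contribute nothing to $\delta$.

For a linked pair, $\beta$ replaces a factor $\tau$ by $\xi$. The result is a multiple of a monomial unless it contains $\xi^p$ with $\xi$ of even degree. In that case $\xi^p$ is a multiple of the class underlying the child $Q_0\xi$. We claim that this child has height less than $pf$, where $f$ is now the height of $\xi$. Let $m$ be the degree of $\xi$. There are three cases.

- The child is made by step V. Then the exchange rule gives it height $pf-2$.
- It is made by step VI, after a step of type II. Then its height is $m$, and $m<m+n\le pf$.
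- The allowance of $\xi$ is $(0,n-1)$ with $n$ even. Then $\xi$ was made by a step of type III with running allowance $(0,n)$, and the table gives $pf=m+n$. The height of the child is $m$.

This proves the claim, so by (a) the terms containing $\xi^p$ also contribute nothing to $\delta$.

The complex is therefore a tensor product. An unlinked generator gives a factor with zero differential. A linked pair gives the span of the monomials in $\tau$ and $\xi$, with $\delta\tau=\xi$ and with $p$th powers set equal to zero. In this factor the image of $\delta$ has basis $y^j\xi$ for $0\le j\le p-2$, where $y$ is the member of even degree. The homology has basis $1$ and $y^{p-2}\tau\xi$.

These factors are the complexes of $T(z)$ and $T(\tau,\xi)$. The splitting lemma thus gives the same decomposition for the two sides of theorem 1, in each weight. ∎

## 4 Proofs of theorems 2 and 3

**Proof of theorem 2** As in the corollary, $\mathbf H\wedge(\Omega^V\Sigma^VX)_+$ is the wedge of the modules $\mathbf H\wedge D_{V,k}X$. Since $\mathbf H$ is a commutative ring $G$-spectrum, these are the extended powers of $\mathbf H\wedge X$ in the category of $\mathbf H$-modules. So we may replace $X$ by $\bigvee S^{W_i}$.

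The Hilton–Milnor map
$$\prod_\omega\Omega S^{U_\omega}\longrightarrow\Omega\Sigma\Big(\bigvee_iS^{W_i+V-1}\Big)$$
from the weak product is built from Samelson products. It is therefore equivariant, and on fixed sets it is again a Hilton–Milnor map. Hence it is a weak $G$-equivalence. Applying $\Omega^{V-1}$ expresses $\Omega^V\Sigma^VX$ as the weak product of the spaces $\Omega^VS^{U_\omega}$. The corollary deals with the factors for which $\dim U_\omega$ is odd.

If $U=U_\omega$ has even dimension, then so has $U^G$. The suspension and the Whitehead square give a $G$-map
$$S^{U-1}\times\Omega S^{2U-1}\to\Omega S^U .$$
By Serre's theorem this is a $p$-local equivalence on underlying spaces and on fixed sets. The same is true after applying $\Omega^{V-1}$, all the fixed sets being connected and nilpotent. The resulting map is thus an equivalence after smashing with $\mathbf H$. The corollary applies to both $\Omega^{V-1}S^{U-1}$ and $\Omega^VS^{2U-1}$. ∎

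**Proof of theorem 3** We use the familiar duality between symmetric products and configuration spaces, cf [2].

By the equivariant Dold–Thom theorem [8], the reduced free abelian group on a based $G$-complex $Z$ represents $H\underline{\mathbb Z}\wedge Z$. Since $S^{V+1}$ is $G$-connected, $K(\underline{\mathbb Z},V+1)$ is the infinite symmetric product $SP^\infty$ of $S^{V+1}$. Write $J_k=SP^k/SP^{k-1}$, with $J_0=S^0$.

Steenrod's splitting sends a multiset of points to the formal sum of its sub-multisets. It is equivariant, it preserves the filtrations, and it induces the identity on the filtration quotients. Hence
$$\mathbf H\wedge K(\underline{\mathbb Z},V+1)_+\simeq\bigvee_k\mathbf H\wedge J_k .$$

Now $J_k$ is the one-point compactification of $(V\times\mathbb R)^k/\Sigma_k$. Let $C$ be the closed subset where two of the points have the same coordinate in $V$, and let $E$ be its complement.

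Project $C$ to $V^k/\Sigma_k$. Each non-empty fibre is a product of symmetric powers of $\mathbb R$, at least one of which is a $j$th power with $j\ge2$ and hence a closed half-space. The same holds for the projection of $C^G$. So $C$ and $C^G$ have zero cohomology with compact supports. It follows that the collapse $J_k\to E^+$ is an equivalence after smashing with $\mathbf H$.

The manifold $E$ is a vector bundle over $F_k(V)/\Sigma_k$. Its tangent bundle is pulled back from the bundle associated to the representation $(V+1)^k$ of $G\times\Sigma_k$. By Atiyah duality [17; III.5], $E^+$ is dual to $D_{V,k}S^{-V-1}$. Since $\dim V+\dim(-V-1)=-1$ is odd, theorem 1 applies, and dualising it in each weight gives the result. ∎
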